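# Cumulant scaling and exact tail of the local roughness distribution of flat KPZ interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the squared roughness $w_2$ of an initially flat Kardar–Parisi–Zhang (KPZ) interface in a window of size $l$ much larger than the correlation length $\xi$. In one substrate dimension we prove that every cumulant of $w_2$, divided by $l^{1-n}t^{(4n-2)/3}$, converges. The limit is a universal amplitude $A_n$ times a known normalization. The amplitudes are positive for $n=1$, for $n=2$ and for all large $n$, and they grow as $(n!)^{5/3}[2^{8/3}/\pi^2+o(1)]^n$. We also obtain the right tail of the distribution, a stretched exponential with exponent $3/5$ and rate $\frac56(\pi^6/8)^{1/5}$. The scaling law proposed by Carrasco and Oliveira thus holds for the KPZ equation, whereas their log-normal form fails outside the Gaussian core. The upper bound in the scaling law is proved in every dimension.

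## I. INTRODUCTION

The Kardar–Parisi–Zhang (KPZ) equation [1],

$$\partial_t h=\tfrac12\nabla^2h+\tfrac12(\nabla h)^2+\eta, \tag{1}$$

describes the fluctuations of many growing surfaces. A convenient probe of these fluctuations is the squared local roughness distribution (SLRD), the law of the height variance $w_2$ inside a window of side $l$. For $\xi\ll l$, Carrasco and Oliveira [2] proposed that its cumulants obey

$$\langle w_2^n\rangle_c\sim l^{(1-n)d_s}\,t^{\gamma_n},\qquad \gamma_n=2n\beta+(n-1)d_s/z, \tag{2}$$

and that the SLRD is log-normal. Here $d_s$ is the substrate dimension, and $\beta$ and $z$ are the growth and dynamic exponents. They derived Eq. (2) for random deposition and for the one-dimensional Edwards–Wilkinson equation, and gave numerical evidence for nonlinear models. Both proposals were later used to analyze CdTe films [3]. Stretched exponential tails have been seen numerically for $d_s=2$ in the opposite regime of small windows [4].

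Spatial decorrelation of flat KPZ interfaces has since been studied rigorously. The covariance decay of the limiting Airy$_1$ process is known [5], as are mixing estimates and central limit theorems for its spatial mean [6,7]. There are related results for Eq. (1) at fixed time [8,9], and fixed-order cumulant bounds for the KPZ fixed point [10].

To our knowledge, Eq. (2) has not been proved for any nonlinear growth model. A proof needs estimates that are uniform in time on the scale $\xi$. It must also show that the amplitudes do not cancel, and the usual positive-association arguments do not apply because $w_2$ is not monotone in the heights. We supply both ingredients, the second for $n\le2$ and for all large $n$. We also go beyond Eq. (2) by finding a formula for the amplitudes, their exact growth, and the exact tail of the SLRD.

Section II fixes the setting. Section III treats the cumulants and Sec. IV the tail. Section V discusses the results, and the appendices contain the supporting proofs.

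## II. MODEL AND METHODS

### A. Model

We take $h=\ln Z$, where $\partial_tZ=\frac12\nabla^2Z+\eta Z$ in the Itô sense and $Z(x,0)=1$. Except in Theorem 2, $d_s=1$, $\eta$ is unit space-time white noise, and $t\ge2$. Set

$$\sigma=(t/2)^{1/3},\qquad \xi=\sqrt{2t\sigma},\qquad L=l/\xi,\qquad u(x)=\frac{h(\xi x,t)-\langle h\rangle}{\sigma}.$$

### B. Quantities of interest

With a bar denoting the average over $[0,L]$, we have $w_2=\sigma^2W_L$, where $W_L=\overline{u^2}-\bar u^2$. We also use

$$Y=u^2-\langle u^2\rangle,\qquad S_L=\int_0^LY\,dx,\qquad T_L=\int_0^Lu\,dx.$$

We write $\|X\|_p=\langle|X|^p\rangle^{1/p}$. The constants $C,c>0$ do not depend on $t$ and may change from line to line.

### C. Known results

**(K1)** Uniformly in $t\ge2$, $P(|u(x)|>y)\le Ce^{-cy^{3/2}}$ [11]. Hence $\|u(x)\|_p\le Cp^{2/3}$.

**(K2)** As $t\to\infty$, $u$ converges in law, locally uniformly, to $\mathfrak h-\langle\mathfrak h\rangle$ [12]. Here $\mathfrak h(x)=\sup_y\mathcal L(y,0;x,1)$ is a rescaled Airy$_1$ process and $\mathcal L$ is the directed landscape. We call this limit the case $t=\infty$. By (K1), moments converge too.

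**(K3)** The field $\mathcal L(y,0;x,1)+(x-y)^2$ is stationary in $(x,y)$. The maximum of its modulus on a unit square has tail at most $Ce^{-ca^{3/2}}$ [13, Lemma 10.2 and Corollary 10.7].

**(K4)** The fields $\mathcal L_\epsilon(y,\tau;x,\tau')=\epsilon\mathcal L(y/\sqrt\epsilon,\tau;x/\sqrt\epsilon,\tau')$ satisfy a large deviation principle with speed $\epsilon^{-3/2}$, for uniform convergence on bounded sets [14, Theorem 1.1 and Sec. 1.1]. The fields $e$ of finite rate are those generated by a density $\rho(x,\tau)\ge0$ carried by countably many $H^1$ paths, through

$$e(y,0;x,1)=\sup_{X(0)=y,\,X(1)=x}\int_0^1\big[\rho(X,\tau)-\dot X^2\big]d\tau,$$

and likewise for other times. The rate is $I(e)=\frac43\int d\tau\sum_x\rho(x,\tau)^{3/2}$.

## III. CUMULANT SCALING

### A. One dimension

Let $K_{j,k}$ be the joint cumulant of $j$ values of $u^2$ and $k$ values of $u$, integrated over all positions but one. In particular $K_{1,0}=\langle u^2\rangle$ and $K_{0,1}=0$. Define the formal series

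$$\Psi(\theta,y)=\sum_{j+k\ge1}K_{j,k}\frac{\theta^jy^k}{j!\,k!}.$$

**Theorem 1.** *For every $n\ge1$, as $t\to\infty$ and $l/t^{2/3}\to\infty$ at any relative rate,*

$$\langle w_2^n\rangle_c=2^{-(n+1)/3}\,[A_n+o(1)]\;l^{1-n}\,t^{(4n-2)/3}. \tag{3}$$

*With $\Psi$ evaluated at $t=\infty$, the amplitudes are given by*

$$\sum_{n\ge1}A_n\frac{\theta^n}{n!}=\Psi(\theta,0)+\sum_{k\ge1}\frac{(-2\theta)^k}{(k+1)!}\,\partial_y^{k-1}\big[(\partial_y\Psi)^{k+1}\big]_{y=0}. \tag{4}$$

*They are positive for $n=1$, for $n=2$ and for all sufficiently large $n$, and*

$$A_n=(n!)^{5/3}\Big[\frac{2^{8/3}}{\pi^2}+o(1)\Big]^n\qquad(n\to\infty). \tag{5}$$

The exponent in Eq. (3) is $\gamma_n$ with $\beta=1/3$ and $z=3/2$. The first amplitudes are $A_1=\operatorname{Var}\mathfrak h(0)>0$, $A_2=K_{2,0}$ and $A_3=K_{3,0}-6K_{1,1}^2$. Subtracting the window mean therefore changes the leading amplitude from $n=3$ on.

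*Proof.* Lemma 3 (Appendix B) bounds a joint cumulant of $m=j+k\ge2$ values of $u^2$ and $u$ by $m^{Cm}e^{-cD}$, where $D$ is the diameter of the set of positions. So $K_{j,k}$ is finite, and it converges as $t\to\infty$ by (K2) and dominated convergence.

The translates of a configuration that fit in $[0,L]$ have measure $(L-D)_+=L-D+(D-L)_+$. The joint cumulant of $j$ copies of $S_L$ and $k$ copies of $T_L$ is therefore

$$\langle S_L^jT_L^k\rangle_c=LK_{j,k}-K'_{j,k}+O(m^{Cm}e^{-cL}), \tag{6}$$

where $K'_{j,k}$ is independent of $L$ and bounded in $t$.

Expand $\langle W_L^n\rangle_c$ by multilinearity. The term with $k$ copies of $\bar u^2$ has coefficient $(-1)^k\binom nk$. It contains $n+k$ factors, namely $n-k$ copies of $\overline{u^2}$ and $k$ pairs $\bar u,\bar u$. By the Leonov–Shiryaev formula [15], it is a sum of products of block cumulants. The sum runs over the partitions of these factors that give a connected graph when blocks are read as vertices and pairs as edges.

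By Eq. (6), a partition with $v$ blocks contributes $O(L^{v-n-k})$. Connectedness forces $v\le k+1$, with equality exactly for trees. Hence $\langle W_L^n\rangle_c=L^{1-n}[A_n(t)+O(1/L)]$ uniformly in $t$, where $A_n(t)$ is the sum over trees.

To count the trees, label the vertices and divide by $(k+1)!$.

- There are $(k-1)!/\prod_i(d_i-1)!$ labelled trees with degrees $d_i$.
- The pairs can be placed on the edges in $2^kk!$ ways.
- The copies of $\overline{u^2}$ can be distributed in $(n-k)!/\prod_i j_i!$ ways, with $j_i$ of them at vertex $i$.

Vertex $i$ has weight $K_{j_i,d_i}$. Summing with the Leibniz rule gives Eq. (4). Letting $t\to\infty$ and restoring $\sigma$ and $\xi$ gives Eq. (3). Positivity and Eq. (5) are proved in Appendix E. ∎

By the method of moments, $\sqrt L\,(W_L-\langle W_L\rangle)$ converges in the same joint limit to a Gaussian of variance $A_2>0$.

### B. Arbitrary dimension

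Now let $\eta$ be white noise convolved in space with any smooth function supported in the unit ball, and let the window be a cube.

**Theorem 2.** *Let $d_s,n\ge1$ and $t\ge1$. Put $\sigma=\max\{1,\|h-\langle h\rangle\|_{8n^2d_s}\}$ and $\xi=\sqrt{2t\sigma}$. Then, for $l\ge\xi$,*

$$|\langle w_2^n\rangle_c|\le C(n,d_s)\,\sigma^{2n}(\xi/l)^{(n-1)d_s}.$$

*Proof.* At the end of Appendix A we show that joint cumulants of $m\le2n$ values of $u$ and $u^2$ are $O((1+D)^{-2nd_s})$. This is integrable over $m-1$ positions. A block of $m$ window averages is thus $O(L^{(1-m)d_s})$, and the graph argument above gives the bound. ∎

The theorem assumes no scaling hypothesis. If $\sigma\le Ct^\beta$, it gives the upper bound in Eq. (2) with $1/z=(1+\beta)/2$, which is the KPZ exponent relation.

## IV. SQUARED LOCAL ROUGHNESS DISTRIBUTION

In this section $d_s=1$ and $t=\infty$. Define

$$J=\frac56\Big(\frac{\pi^6}{8}\Big)^{1/5}\approx2.17,\qquad \Lambda=\Big(\frac{5}{3eJ}\Big)^{5/3}=\frac{2^{8/3}}{\pi^2}\,e^{-5/3}.$$

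**Theorem 3.** *For every $a>0$,*

$$\lim_{L\to\infty}L^{-3/5}\ln P(W_L>A_1+a)=-J\,a^{3/5}. \tag{7}$$

The rate is that of a single cosine-shaped bump, of height of order $L^{2/5}$ and width of order $L^{1/5}$. This is the "one big jump" mechanism known for heavy-tailed sums [16] and for some diffusions [17]. The proof uses two propositions, proved in Appendices C and D. Write $Q(\ell)=\int_0^\ell\mathfrak h^2dx$.

**Proposition 1.** *For each $R\ge2$, $P[Q(Rs^{1/5})\ge s]=\exp\{-[J+o(1)]s^{3/5}\}$ as $s\to\infty$.*

**Proposition 2.** *As $p\to\infty$, $\|S_L\|_p\le[\Lambda+o(1)]p^{5/3}$ uniformly for $1\le L\le p^2$. Equality holds uniformly for $p^{1/2}\le L\le p^{3/2}$.*

*Proof of Theorem 3.* Since $W_L-A_1\le S_L/L$, the probability is at most $(\|S_L\|_p/aL)^p$. Take $p=e^{-1}(aL/\Lambda)^{3/5}$. Proposition 2 gives the bound $e^{-[5/3+o(1)]p}$, and $5p/3=J(aL)^{3/5}$.

For the lower bound, fix $\epsilon>0$ and put $s=(a+4\epsilon)L$ and $\ell=2s^{1/5}$. For large $L$, the event $Q(\ell)\ge s$ implies $\int_0^\ell u^2\ge(a+3\epsilon)L$. Choose a constant $b$ such that the Lipschitz function $f(u)=\min(u^2,b)$ has mean above $A_1-\epsilon/2$.

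Apply Eq. (B2) with $p=L^{9/10}$ and Markov's inequality. Outside an event of probability $2e^{-L^{9/10}}$, we have $\int_\ell^Lf(u)\ge(A_1-\epsilon)L$ and $\bar u^2\le\epsilon$. Together, the three inequalities give $W_L>A_1+a$. The exceptional probability is negligible compared with that of Proposition 1. Let $\epsilon\to0$. ∎

## V. FINAL DISCUSSION AND CONCLUSION

The method of Ref. [2] extracts exponents from the first two cumulants, through $\beta=\gamma_1/2$ and $d_s/z=\gamma_2-2\gamma_1$. Since $A_1$ and $A_2$ are positive, Theorem 1 justifies it for the one-dimensional KPZ equation.

The log-normal form is correct only in the Gaussian core. A log-normal variable with mean $A_1$ and variance $A_2/L$ has amplitudes $n^{n-2}A_2^{n-1}A_1^{2-n}$, which disagree with Eq. (5) for all large $n$. It also assigns probability $e^{-cL}$ to the event in Eq. (7), whose true probability is of order $e^{-cL^{3/5}}$.

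Two points remain open. First, we have not excluded that finitely many $A_n$ with $n\ge3$ vanish. For such an $n$, Eq. (3) would be only an upper bound; the simulations of Ref. [2] indicate that this does not happen for $n=3,4$. Second, for $d_s\ge2$ we have no lower bound matching Theorem 2.

## APPENDIX A: LOCALITY OF THE HEIGHT

Let $F=f(u)-\langle f(u)\rangle$. Either $f$ is Lipschitz, and we set $a=1$, or $f(u)=u^2$, and we set $a=2$. Let $F^r(x)$ be the conditional expectation of $F(x)$ given the noise within distance $r\xi$ of $\xi x$, at all times. Thus $F^0=0$.

**Lemma 1.** *For $p\ge1$ and $r\ge0$, $\;\|F(x)-F^r(x)\|_p\le Cp^{2a/3}e^{-cr/p^{1/3}}$.*

The proof uses shear invariance, a standard tool for Brownian polymers [18]. Bounding path wandering by energy fluctuations is also a classical idea; see Ref. [19].

*Proof.* Take $x=0$. By (K1) we may assume that $r$ exceeds a large constant. Let $\mathsf Q$ be the quenched law of the polymer $X$ that runs backward from $(0,t)$ [20]. For a path functional $\phi$, $Z\,\mathsf Q[\phi]$ is the chaos expansion of $Z$ with $\phi$ inserted in the Brownian expectations. This has two consequences.

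First, let $\mathsf q=\mathsf Q(\max|X|>r\xi)$. Then $Z(1-\mathsf q)$ depends only on the noise in the strip $|x|\le r\xi$.

Second, for an increment $\Delta X$ over a time interval of length $\Delta$, the Cameron–Martin formula gives $Z\,\mathsf Q[e^{\vartheta\Delta X}]=e^{\vartheta^2\Delta/2}Z'$. Here $Z'$ is the partition function in a deterministically sheared noise, so it has the law of $Z$. Taking $\vartheta=\pm b/\Delta$,

$$\mathsf Q(\pm\Delta X>b)\le e^{-b^2/2\Delta}\,e^{\sigma(u'-u)}, \tag{A1}$$

where $u'$ has the law of $u=u(0)$.

If the path leaves the strip, then for some $j\ge0$ one of the $2^j$ dyadic increments of duration $2^{-j}t$ exceeds $c_0r\xi2^{-j/4}$ in modulus, where $c_0=1-2^{-1/4}$. For these increments $b^2/2\Delta=\sigma b_j$, with $b_j=c_0^2r^22^{j/2}$.

Let $\mathcal B$ be the event that $|u|>b_0/4$, or that $|u'|>b_j/4$ for one of the variables $u'$ of some level $j$. Then

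$$P(\mathcal B)\le\sum_{j\ge0}2^{j+2}P(|u|>b_j/4)\le Ce^{-cr^3}. \tag{A2}$$

Outside $\mathcal B$, Eq. (A1) and $\sigma\ge1$ give $\mathsf q\le\sum_j2^{j+1}e^{-b_j/2}\le Ce^{-cr^2}\le\frac12$.

Resample the noise outside the strip, and mark the new quantities with a tilde. Since $Z(1-\mathsf q)=\tilde Z(1-\tilde{\mathsf q})$, we have $|u-\tilde u|\le Ce^{-cr^2}$ outside $\mathcal B\cup\tilde{\mathcal B}$. Thus

$$\|u-\tilde u\|_p\le Ce^{-cr^2}+2\|u\|_{2p}\,[2P(\mathcal B)]^{1/2p}. \tag{A3}$$

Jensen's inequality gives $\|F-F^r\|_p\le\|F-\tilde F\|_p$. Also $\|u^2-\tilde u^2\|_p\le2\|u\|_{2p}\|u-\tilde u\|_{2p}$. The lemma follows from (K1), since $\min(r^2,r^3/p)\ge r/p^{1/3}-1$ for $r\ge1$. ∎

*The setting of Theorem 2.* Apply the same argument to each coordinate of $X$, and keep the noise in a cube of half-side $(r+1)\xi$. Now $\|u\|_{p_0}\le1$ with $p_0=8n^2d_s$. Markov's inequality in Eq. (A2) gives $P(\mathcal B)\le Cr^{-2p_0}$. Equation (A3) with $p=4n$ then gives $\|F-F^{r+1}\|_{2n}\le Cr^{-2nd_s}$.

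Any $m\le2n$ points of diameter $D$, in the maximum norm, split into two groups at distance at least $D/m$. Replace each $F$ by $F^{D/3m}$. The groups become independent, so the joint cumulant vanishes. By Hölder's inequality, the replacement changes the cumulant by $O((1+D)^{-2nd_s})$.

## APPENDIX B: MOMENTS AND CLUSTERING

The bounds below that do not involve conditional expectations pass to $t=\infty$ by (K2).

For independent centered $X_1,\dots,X_N$, even $p$ and $\theta>0$, the multinomial expansion gives

$$\Big\langle\Big(\sum_iX_i\Big)^p\Big\rangle\le p!\,\theta^{-p}\exp\Big[\sum_i\sum_{q=2}^p\frac{\theta^q\langle|X_i|^q\rangle}{q!}\Big]. \tag{B1}$$

**Lemma 2.** *Let $B$ be a Borel subset of an interval of length $L\ge1$, and let $p\ge2$. For Lipschitz $f$,*

$$\Big\|\int_BF\Big\|_p\le C\big(p\ln p+\sqrt{pL}\big). \tag{B2}$$

*For $r=0$ or $r\ge1$,*

$$\Big\|\int_B(Y-Y^r)\Big\|_p\le C\big(p^{5/3}e^{-cr/p^{1/3}}+\sqrt{pL}\big). \tag{B3}$$

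*Proof.* We may take $p$ even. Write $F-F^r$ as the sum of the layers $F^{2\varrho}-F^\varrho$ with $\varrho=r,2r,4r,\dots$. If $r=0$, start at $\varrho=1$ and treat $F^1$ as one more layer with $\varrho=1$.

For a given layer, cut the interval into $N\le2L$ blocks of length $4\varrho$. Let $X_i$ be the integral of the layer over the part of $B$ in block $i$. These variables are centered, and those with indices of equal parity are independent. Lemma 1 gives $\|X_i\|_q\le C\varrho\,q^{2a/3}e^{-c\varrho/q^{1/3}}$. Hence, for $2\le q\le p$,

$$\langle|X_i|^q\rangle\le\|X_i\|_4^2\,\|X_i\|_{2q}^{q-2}\le q!\,v\,\kappa^{q-2},\qquad v=C\varrho^2e^{-c\varrho},$$

where $\kappa=Ce^{-c\varrho/p^{1/3}}$ if $a=1$, and $\kappa=C\varrho\,p^{1/3}e^{-c\varrho/p^{1/3}}$ if $a=2$.

Use Eq. (B1) with $\theta=\min\{1/2\kappa,\sqrt{p/Nv}\}$. It bounds the norm of the layer by $C(p\kappa+\sqrt{pLv})$. Summing over $\varrho$ proves both claims. ∎

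**Lemma 3.** *A joint cumulant of $m\ge2$ values of $u$ and $u^2$, at points of diameter $D$, is at most $m^{Cm}e^{-cD}$ in modulus.*

*Proof.* Expand each centered field as $\sum_{r\ge1}\Delta^r$, with $\Delta^r=F^r-F^{r-1}$. A term with radii $r_1,\dots,r_m$ vanishes unless $\bigcup_i[x_i-r_i,x_i+r_i]$ is connected. In that case the Vitali covering lemma gives a disjoint subfamily $V$ with $6\sum_{i\in V}r_i\ge D$.

The factors indexed by $V$ are independent. By the Cauchy–Schwarz and Hölder inequalities, for any set $E$ of indices,

$$\Big\langle\prod_{i\in E}|\Delta^{r_i}|\Big\rangle\le\prod_{i\in E\cap V}\|\Delta^{r_i}\|_2\prod_{i\in E\setminus V}\|\Delta^{r_i}\|_{2m}.$$

The coefficients of the moment–cumulant formula have total modulus at most $m^m$. By Lemma 1, the term is at most $m^{Cm}e^{-cD}\prod_ie^{-cr_i/m^{1/3}}$. Sum over the radii. ∎

## APPENDIX C: THE OPTIMAL BUMP

We prove Proposition 1. Put $\epsilon=s^{-2/5}$, so that

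$$Q(Rs^{1/5})/s=\int_0^R\big[\sup_y\mathcal L_\epsilon(y,0;x,1)\big]^2dx.$$

Restrict the supremum to $|y|\le R'$, with $R'\ge2R$. Compare each excluded $y$ with $y=x$, and use (K3) with a union bound over unit squares. For large $s$, the restriction changes the integral with probability at most $e^{-cR'^3s^{3/5}}$. This is negligible when $R'$ is large.

For a field $e$, let $g(x)=\max_{|y|\le R'}e(y,0;x,1)$. The integral $\int_0^Rg^2$ is continuous in $e$. By (K4), it suffices to prove

$$I(e)\ge J\Big(\int_0^Rg^2\Big)^{3/5}, \tag{C1}$$

and to find fields with $\int_0^R g^2>1$ and $I$ arbitrarily close to $J$.

### 1. Lower bound on the cost

The argument is a deterministic version of the attractive-particle picture for moments of $Z$ [21]. Let $I(e)<\infty$, so that $g$ is continuous and nonnegative. Let $m\ge0$ be continuous on $[0,R]$. Divide this interval into cells of width $\delta$, with midpoints $x_i$ and masses $m_i=\int_{\rm cell}m$.

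Choose nearly optimal paths from the line $\tau=0$ to the points $(x_i,1)$. Modify them one at a time: follow each backward until it first meets an earlier path, and from there follow that path. Initial pieces of nearly optimal paths are nearly optimal, so the total loss is arbitrarily small. The paths now form disjoint trees rooted at $\tau=0$.

At time $\tau$, a tree of mass $M$ has branches at positions $X_1<X_2<\cdots$, carrying masses $M_j$. Since $M_j\rho-\frac43\rho^{3/2}\le M_j^3/12$, we have, up to the small loss,

$$\sum_im_ig(x_i)-I\le\sum_{\rm trees}\int_0^1\sum_j\Big(\frac{M_j^3}{12}-M_j\dot X_j^2\Big)d\tau. \tag{C2}$$

Put $v_j=\frac12\big(\sum_{i<j}M_i-\sum_{i>j}M_i\big)$. Splitting $\int_{-M/2}^{M/2}q^2dq$ into intervals of lengths $M_j$ gives

$$\sum_j\big(M_j^3/12+M_jv_j^2\big)=M^3/12.$$

The function $U=\sum_{i<j}M_iM_j(X_j-X_i)=2\sum_jM_jv_jX_j$ vanishes at $\tau=0$, and $\dot U\le\sum_jM_j(v_j^2+\dot X_j^2)$. So the tree contributes at most $M^3/12-U(1)$ to Eq. (C2).

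Let $B$ be the union of the cells of this tree, and let $q(x)=\int_{B\cap[0,x]}m$. Then $U(1)\ge\int q(M-q)\,dx-\delta M^2$. By the Cauchy–Schwarz inequality,

$$\int q(M-q)\,dx\int_Bm^2\,dx\ge\Big(\int_0^M\!\sqrt{q(M-q)}\,dq\Big)^2=\frac{\pi^2M^4}{64}.$$

Maximizing over $M$, the contribution is at most $\frac{4}{3\pi^6}\big(\int_Bm^2\big)^3+\delta M^2$. Sum over trees and let $\delta\to0$:

$$\int mg-I\le\frac4{3\pi^6}\Big(\int m^2\Big)^3.$$

Taking $m$ proportional to $g$ and optimizing the constant gives Eq. (C1).

### 2. A field that attains the bound

The function $b(x)=x/(\pi\sin x)$ increases from $1/\pi$ to $1/2$ on $(0,\pi/2]$. Place a density on the axis $x=0$ as follows:

- $\rho=\pi^2$ for $0\le\tau\le1/2$;
- $\rho=\pi^2\sin^2x$ at time $\tau=1-b(x)$;
- $\rho=0$ for $\tau>1-1/\pi$.

Its cost is

$$I=\frac43\Big[\frac{\pi^3}2+\pi^2\int_0^{\pi/2}(\sin^2x-x\sin x\cos x)\,dx\Big]=\frac{5\pi^3}6.$$

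Consider the path that follows the axis until time $1-b(x)$ and then goes straight to $(\pm x,1)$. Its weight is $\int_0^{1-b(x)}\rho\,d\tau-x^2/b(x)$. This vanishes at $x=\pi/2$ and has derivative $-2\pi\sin x$, so it equals $2\pi\cos x$. The square of this profile has integral $2\pi^3$ over $|x|\le\pi/2$, and $J(2\pi^3)^{3/5}=5\pi^3/6$.

Multiplying lengths by $\kappa$ and $\rho$ by $\kappa^2$ multiplies the cost by $\kappa^3$ and the integral by $\kappa^5$. Take $\kappa$ slightly above $(2\pi^3)^{-1/5}$. The bump then has width $\pi\kappa<2$, and a translate of it fits in $[0,R]$. ∎

## APPENDIX D: HIGH MOMENTS

We prove Proposition 2. At $t=\infty$, for every $\epsilon>0$,

$$(1-\epsilon)Q(\ell)-C_\epsilon\ell\le S_\ell,\qquad |S_\ell|\le(1+\epsilon)Q(\ell)+C_\epsilon\ell.$$

*Lower bound.* Use $\|Q(L)\|_p\ge sP[Q(2s^{1/5})\ge s]^{1/p}$ with $s=(5p/3J)^{5/3}$, and apply Proposition 1.

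*Short windows.* Fix $R$ and let $\ell\le Rp^{1/3}$. For $s\ge\epsilon p^{5/3}$ we have $\ell\le R\epsilon^{-1/5}s^{1/5}$. Proposition 1 then gives, for large $p$,

$$\langle Q(\ell)^p\rangle\le(\epsilon p^{5/3})^p+\Gamma(1+5p/3)\,(J-\epsilon)^{-5p/3}.$$

Hence

$$\|S_\ell\|_p\le[\Lambda+o(1)]p^{5/3}\qquad\text{uniformly for }\ell\le Rp^{1/3}. \tag{D1}$$

*Long windows.* Take $p$ even. We work at finite $t$, large depending on $p$, and send $t\to\infty$ at the end. Let $r=\kappa p^{1/3}$, with $\kappa$ so large that the first term of Eq. (B3) is at most $\epsilon p^{5/3}$.

Let $B$ be the part of $[0,L]$ covered by a periodic array of blocks of length $b=2r/\epsilon$, separated by gaps of length $2r$. Then $S_L$ is $1+\epsilon$ times the average of $\int_BY$ over shifts of the array. By Eq. (B3), replacing $Y$ by $Y^r$ changes the norm by at most $\epsilon p^{5/3}+Cp^{3/2}$.

Now $\int_BY^r=\sum_iX_i$ is a sum of at most $L/b+2$ independent centered block integrals. Equation (B3) gives $\|X_i\|_q\le C(q^{5/3}+\sqrt{qb})$. For any fixed $\delta>0$ and $\delta p\le q\le p$, Eqs. (D1) and (B3) give $\|X_i\|_q\le(\Lambda+3\epsilon)q^{5/3}$ when $p$ is large.

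Apply Eq. (B1) with $1/\theta=e(\Lambda+4\epsilon)p^{2/3}$, using $q!\ge(q/e)^q$. The terms with $q\ge\delta p$ are exponentially small in $p$. The remaining terms are at most

$$(Cq/p)^{2q/3}+(Cb\,p^{-4/3})^{q/2}.$$

For small $\delta$ they sum to $O(bp^{-4/3})$ per block. The exponent in Eq. (B1) is thus $O((L+b)p^{-4/3})=o(p)$. This gives $\|\sum_iX_i\|_p\le[\Lambda+4\epsilon+o(1)]p^{5/3}$. Let $\epsilon\to0$. ∎

## APPENDIX E: SIGN AND GROWTH OF THE AMPLITUDES

### 1. The second amplitude

At finite $t$, let $\mathcal G$ be generated by the noise above $[0,b\xi]$, and set $\Xi=\int_{\mathbb R}\langle Y(x)|\mathcal G\rangle dx$. If $x$ lies at distance $\varrho$ from $[0,b]$, then $\langle Y^\varrho(x)|\mathcal G\rangle=0$. By Lemma 1, every norm of $\Xi$ is therefore bounded uniformly in $t$.

The projections of $S_L$ on disjoint strips are orthogonal. Bessel's inequality and $L\to\infty$ give $K_{2,0}(t)\ge\|\Xi\|_2^2/b$.

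Take $p$ large, $r=p^{2/5}$ and $b=p+2r$. Points within distance $r$ of $0$ or $b$ contribute at least $-Cr$ to $\Xi$, because $Y\ge-C$. By Lemma 1, the other points contribute $\int_r^{r+p}Y$, up to an error of $L^p$ norm at most $1$. Since $S_p\ge-Cp$, we get $\|\Xi\|_p\ge\|S_p\|_p-Cp$.

By Proposition 2, we can fix $p$ so that $\|\Xi\|_p\ge1$ for all large $t$. Interpolation between $L^2$ and $L^{2p}$ gives $\|\Xi\|_2\ge c$. Hence $A_2=\lim_{t\to\infty}K_{2,0}(t)>0$.

### 2. Large order

The idea is that a rapidly growing series and its logarithm have asymptotically equal coefficients [22]. We need a version in which the window grows with the order. Let $t=\infty$ and

$$L=n^{11/10},\qquad r=n^{2/5},\qquad L'=2L+2r,\qquad \mu=\|S_{L'}\|_n.$$

By Proposition 2, both $\mu$ and $\|S_L\|_n$ equal $[\Lambda+o(1)]n^{5/3}$.

*Step 1: doubling the window.* For independent centered $X,X'$ and $n\ge3$, we have $\|X+X'\|_n^n\ge\|X\|_n^n+\|X'\|_n^n$. Indeed, $x\mapsto\langle|x+X'|^n\rangle-|x|^n$ has nonnegative second derivative, so Jensen's inequality applies.

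At finite $t$, let $X$ and $X'$ be the integrals of $Y^r$ over $[0,L]$ and $[L+2r,L']$. By Lemma 1 they differ from the integrals of $Y$ by at most $1$ in $L^n$. The gap contributes at least $-Cr$ to $S_{L'}$, and $r=o(\mu/n)$. All negative parts are bounded by $CL=o(\mu)$. Letting $t\to\infty$, we obtain

$$\langle S_{L'}^n\rangle=[1+o(1)]\mu^n,\qquad -o(\mu^n)\le\langle S_L^n\rangle\le\|S_L\|_n^n\le[\tfrac12+o(1)]\mu^n. \tag{E1}$$

*Step 2: bounds on moment series.* Put $\zeta=(n!)^{1/n}/\mu=[1+o(1)]/(e\Lambda n^{2/3})$, and fix a small $\delta>0$. For a series $P=\sum P_m\theta^m$, define

$$N(P)=\max\Big\{\sum_{m\le\delta n}(3\zeta)^m|P_m|,\ \sum_{m\le(1-\delta)n}\zeta^m|P_m|\Big\},\qquad N_*(P)=\max_{m\le n}3^{m-n}\zeta^m|P_m|.$$

Then

$$N(P^v)\le N(P)^v,\qquad N_*(P^v)\le vN_*(P)N(P)^{v-1}+N(P)^v. \tag{E2}$$

For the second inequality, consider a term of total degree at most $n$. Either one factor has degree above $(1-\delta)n$ and all others have degree below $\delta n$, or no factor has degree above $(1-\delta)n$.

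For $\ell\in\{L,L'\}$ and complex $\omega$, let

$$M_\ell=\sum_{m=2}^n\langle(S_\ell+\omega T_\ell)^m\rangle\,\theta^m/m!.$$

With $\omega_0=n^{-2/5}$, we claim that

$$N(M_\ell)\le CL\zeta^2=o(1)\quad(|\omega|\le2),\qquad N_*(M_\ell)\le2\quad(|\omega|\le2\omega_0). \tag{E3}$$

For $m\le\delta n$, Lemma 2 bounds the terms of $N$ by $(Cm/n)^{2m/3}+(C\zeta\sqrt L)^m$, whose sum is $O(L\zeta^2)$. For $\delta n<m\le(1-\delta)n$, Proposition 2 and Eq. (B2) bound them by $\{[1+o(1)]m/n\}^{2m/3}$, which is exponentially small. The same estimates hold if both cutoffs in $N$ are raised by one.

For $N_*$, Eq. (B2) gives $\omega_0\|T_\ell\|_n=O(n^{13/20})=o(\mu/n)$. Hence $\langle|S_\ell+\omega T_\ell|^m\rangle\le2\mu^m$ for all $m\le n$. The claim follows because $(\zeta\mu)^n=n!$ and $3\zeta\mu\ge n$.

*Step 3: from moments to cumulants.* By Eqs. (E2) and (E3), in the respective ranges of $\omega$,

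$$N(\ln(1+M_\ell))\le CL\zeta^2,\qquad N_*(\ln(1+M_\ell)-M_\ell)=o(1).$$

Subtract Eq. (6) at $L$ from Eq. (6) at $L'$. Through order $\theta^n$, and with coefficient errors $O(e^{-cL})$,

$$\Psi(\theta,\omega\theta)-K_{1,0}\theta=\frac{\ln(1+M_{L'})-\ln(1+M_L)}{L'-L}. \tag{E4}$$

Set $\omega=0$ and take the coefficient of $\theta^n$. With Eq. (E1), this gives

$$\tfrac12-o(1)\le(L'-L)\,K_{n,0}/\mu^n\le1+o(1). \tag{E5}$$

*Step 4: the window mean.* Let $G=(\partial_y\Psi)(\theta,\omega\theta)=\theta^{-1}\partial_\omega[\Psi(\theta,\omega\theta)]$, truncated at degree $n-1$ in $\theta$. Equation (4) reads

$$\frac{A_n-K_{n,0}}{n!}=\sum_{k\ge1}\frac{(-2)^k}{k(k+1)}\,[\theta^{n-1}\omega^{k-1}]\,G^{k+1},$$

where the bracket extracts a coefficient. Equation (E4) and Cauchy's estimate in $\omega$ give $N(G)\le C\zeta$ and $N_*(G)\le C/(L\zeta\omega_0)$ on the circle $|\omega|=\omega_0$. Apply Cauchy's estimate once more, together with Eq. (E2):

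$$\frac{|A_n-K_{n,0}|}{\mu^n}\le C\zeta\sum_{k\ge1}2^k\omega_0^{1-k}\Big[\frac{(C\zeta)^k}{L\zeta\omega_0}+(C\zeta)^{k+1}\Big]\le C\Big[\frac{\zeta}{L\omega_0}+\zeta^3\Big]=o(1/L).$$

Here we used $\zeta/\omega_0=O(n^{-4/15})$ and $\zeta^3=O(n^{-2})$.

With Eq. (E5), we conclude that $c\mu^n/L\le A_n\le C\mu^n/L$ for all large $n$. So $A_n>0$ and $A_n^{1/n}=[\Lambda+o(1)]n^{5/3}$. By Stirling's formula, this is Eq. (5). ∎
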